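\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\Hd}{\mathcal H_d}
\newcommand{\tD}{\widetilde\Delta}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\title{Riesz $d$-polarization and $d$-energy on fractals:\\
the dominant term and an iterated logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
We study maximal Riesz polarization and minimal Riesz energy when the exponent equals the dimension $d$ of the set. For every self-similar set $A$ with disjoint pieces we prove that
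\[
M^d_N(A)=hN\ln N-\kappa N\ln\ln N+O(N),\qquad
\E_d(A,N)=hN^2\ln N-\kappa N^2\ln\ln N+O(N^2),
\]
with the same explicit constants in both formulas. The coefficient $\kappa$ is a normalized variance of the potential of the Hausdorff measure, and we show that it is always strictly positive. We also find the dominant term and the limit distribution, for both problems, on every compact subset of an Ahlfors regular set whose average density exists almost everywhere. This class contains the compact subsets of $C^1$-manifolds and the self-similar sets with the open set condition.

\medskip
\noindent\emph{Key words.} Riesz polarization, Chebyshev constants, Riesz energy, self-similar sets, average density.

\section{Introduction}

Let $A\subset\R^m$ be an infinite compact set and let $s>0$. For a multiset $\omega_N=\{x_1,\dots,x_N\}\subset A$ put
\[
M^s(\omega_N;A):=\min_{y\in A}\sum_{j=1}^N|y-x_j|^{-s},\qquad
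E_s(\omega_N):=\sum_{j\ne k}|x_j-x_k|^{-s}.
\]
The maximum $M^s_N(A)$ of the first quantity over $\omega_N$ is the \emph{$N$-point Riesz $s$-polarization constant}, which goes back to Ohtsuka \cite{Oh}. The minimum $\E_s(A,N)$ of the second is the \emph{minimal $N$-point Riesz $s$-energy}. They are linked by the inequality (see \cite{ES})
\begin{equation}\label{ME}
M^s_N(A)\ge \frac{\E_s(A,N)}{N-1},\qquad N\ge2 .
\end{equation}

For a set of dimension $d$, the exponent $s=d$ separates the range governed by potential theory from the range governed by near neighbors. Write $\Hd$ for Hausdorff measure and $\beta_d$ for the volume of the unit ball of $\R^d$. If $A$ lies in a $d$-dimensional $C^1$-manifold, then
\begin{equation}\label{smooth}
\lim_{N\to\infty}\frac{M^d_N(A)}{N\ln N}=\lim_{N\to\infty}\frac{\E_d(A,N)}{N^2\ln N}=\frac{\beta_d}{\Hd(A)} .
\end{equation}
For energy this is due to Kuijlaars and Saff \cite{KS} on spheres and to Hardin and Saff \cite{HS} in general. For polarization it was conjectured by Erd\'elyi and Saff \cite{ES} and proved by Borodachov and Bosuwan \cite{BB}. Brauchart, Hardin and Saff \cite{BrHS} conjectured that on the sphere the next term of $\E_d$ is a constant multiple of $N^2$, as it is on the circle.

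For $s>d$, the dominant term of $M_N^s(A)$ on smooth and rectifiable sets was found in \cite{BHRS,HPS,ARVW}. On self-similar sets the picture is different. Anderson, Reznikov, Vlasiuk and White \cite{ARVW} proved that $M^s_N(A)/N^{s/d}$ converges when the logarithms of the contraction ratios generate a dense subgroup of $\R$. When they do not, the same authors showed that the unconstrained version of this ratio has no limit for large $s$. Non-existence of the limit for energy is studied in \cite{RV,AR}.

At $s=d$, the closest results on fractals that we know concern continuous problems. Calef \cite{Ca} showed that on a self-similar set with disjoint pieces the $s$-equilibrium measures converge to normalized Hausdorff measure as $s\uparrow d$. Fan and Laugesen \cite{FL} bounded the decay of the $s$-capacity from one side. Both papers use the average density of Bedford and Fisher \cite{BF}.

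Here we treat the discrete problems at $s=d$. The dominant term exists with no arithmetic condition on the ratios, and the average density takes the place of $\beta_d$ in \eqref{smooth}. Our main result concerns the next term. On every self-similar set with disjoint pieces, it is negative and larger than on the circle by a factor of order $\ln\ln N$.

The reason is as follows. The contribution of each scale to the potential of Hausdorff measure varies from place to place. A good configuration takes advantage of this by shifting a little mass, at every scale, towards the places where the potential is low. At a scale whose cells contain about $e^\ell$ points, the energy saved is of order $N^2/\ell$. These savings add up to a multiple of $N^2\ln\ln N$.

A correction of the same kind was found by Addario-Berry, Broutin and Lugosi \cite{ABL} for the effective resistance of a binary tree with independent random resistances; see also \cite{CHL}. That result is the model for ours, and the decomposition in Lemma \ref{L:var} follows Gordin's method \cite{Go}. Three further points have to be handled in our setting. The Riesz kernel is not a tree kernel. Polarization is not a quadratic problem, and the points of a competitor may cluster. Finally, the set is deterministic, so positivity of the variance needs a proof.

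\section{Notation and definitions}

The letter $C$ denotes positive constants that depend only on the set and its measure and may change from line to line. A sequence $\{\omega_N\}$ is \emph{asymptotically optimal} for $d$-polarization if $M^d(\omega_N;A)/M^d_N(A)\to1$, and for $d$-energy if $E_d(\omega_N)/\E_d(A,N)\to1$. The \emph{normalized counting measure} of $\omega_N$ is $\frac1N\sum_j\delta_{x_j}$.

\begin{definition}
A finite Borel measure $\mu$ with compact support $\Sigma$ is \emph{$d$-regular} if $C^{-1}t^d\le\mu(B(x,t))\le Ct^d$ for $x\in\Sigma$ and $0<t\le1$. Its \emph{average density} at $x$ is the limit, when it exists,
\[
\Theta(x):=\lim_{r\to0^+}\frac1{\ln(1/r)}\int_r^1\frac{\mu(B(x,t))}{t^d}\,\frac{dt}t .
\]
\end{definition}

\begin{definition}
A nonempty compact set $A\subset\R^m$ is \emph{strictly self-similar} if it is the disjoint union of $S_1(A),\dots,S_q(A)$, where $q\ge2$ and $S_i$ is a similitude with ratio $r_i\in(0,1)$.
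\end{definition}

The dimension $d$ of such a set is determined by $\sum_i r_i^d=1$. Put
\[
p_i:=r_i^d,\qquad b_i:=\ln(1/p_i),\qquad \theta:=\max_i r_i .
\]
For a word $w=i_1\dots i_n$ in the letters $1,\dots,q$, let $|w|=n$, $S_w=S_{i_1}\circ\dots\circ S_{i_n}$, $A_w=S_w(A)$, $r_w=r_{i_1}\cdots r_{i_n}$ and $p_w=r_w^d$. We write $w\preceq u$ if $w$ is an initial segment of $u$, and $w\prec u$ if also $w\neq u$. Let $\mu$ be $\Hd|_A$ normalized to have mass one. It is $d$-regular and $\mu(A_w)=p_w$; see \cite{Hu}. For a function $f$ on $\{1,\dots,q\}$ we write
\[
\av f:=\sum_i p_if(i),\qquad \|f\|:=\max_i|f(i)| .
\]

The constants in the main theorem are defined as follows. Let
\begin{equation}\label{gh}
g:=\sum_{i\ne j}\int_{A_i}\!\int_{A_j}\frac{d\mu(y)\,d\mu(x)}{|x-y|^d},\qquad h:=\frac g{\av b}.
\end{equation}
Let $a_w$ be the mean over $A_w$ of the potential created by the rest of the set,
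\[
a_w:=\frac1{p_w}\int_{A_w}\!\int_{A\setminus A_w}\frac{d\mu(y)\,d\mu(x)}{|x-y|^d},
\]
and put
\begin{equation}\label{vk}
v:=\lim_{n\to\infty}\frac1n\sum_{|w|=n}p_w\Big(a_w-h\ln\frac1{p_w}\Big)^2,\qquad \kappa:=\frac vg .
\end{equation}
The limit exists and is finite by Lemma \ref{L:var}.

\section{Main results}

\begin{thm}\label{T:two}
Let $A\subset\R^m$ be a strictly self-similar set of dimension $d$, and let $h$ and $\kappa$ be given by \eqref{gh} and \eqref{vk}. Then $\kappa>0$ and, as $N\to\infty$,
\begin{align*}
M^d_N(A)&=hN\ln N-\kappa N\ln\ln N+O(N),\\
\E_d(A,N)&=hN^2\ln N-\kappa N^2\ln\ln N+O(N^2).
\end{align*}
\end{thm}

In particular, the two sides of \eqref{ME} with $s=d$ differ by $O(N)$ on these sets. For the dominant term alone we need neither self-similarity nor separation.

\begin{thm}\label{T:one}
Let $d>0$ and let $\mu$ be a $d$-regular measure with support $\Sigma\subset\R^m$ whose average density $\Theta$ exists $\mu$-almost everywhere. Put $d\lambda:=\Theta^{-1}d\mu$. Then for every infinite compact set $A\subset\Sigma$,
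\[
\lim_{N\to\infty}\frac{M^d_N(A)}{N\ln N}=\lim_{N\to\infty}\frac{\E_d(A,N)}{N^2\ln N}=\frac1{\lambda(A)},
\]
where $1/0=\infty$. If $\lambda(A)>0$, then for every sequence that is asymptotically optimal for either problem, the normalized counting measures converge to $\lambda|_A/\lambda(A)$ in the weak$^*$ topology.
\end{thm}

\begin{remark}
A finite union of compact subsets of $d$-dimensional $C^1$-manifolds lies in a finite union $\Sigma$ of $C^1$-embedded closed cubes. The measure $\Hd|_\Sigma$ is $d$-regular and has $\Theta=\beta_d$ almost everywhere. So Theorem \ref{T:one} contains \eqref{smooth} and the main theorem of \cite{BB}.

On a self-similar set with the open set condition, Hausdorff measure is $d$-regular \cite{Hu} and its average density is almost everywhere equal to a constant \cite{Za}. So Theorem \ref{T:one} applies to the Sierpi\'nski gasket and carpet and to the von Koch curve, and the limit distribution there is normalized Hausdorff measure.

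Comparing the two theorems shows that $h$ is the average density of $\mu$. For the middle-thirds Cantor set $h\approx0.965$; see \cite{FL}.
\end{remark}

\begin{remark}
The obvious configurations miss the second term. Suppose that all ratios are equal, let $N=q^n$, and put one point in each $A_w$ with $|w|=n$. The pairs whose addresses share exactly $j$ initial letters contribute $N^2(g+O(\theta^{n-j}))$ to the energy. The total is therefore $hN^2\ln N+O(N^2)$.
\end{remark}

\begin{remark}
We do not identify the $O(N)$ term in Theorem \ref{T:two}. Our proof uses the disjointness of the pieces, so it leaves open the second term on connected fractals. The results also say nothing about the values of the constants for $s>d$.
\end{remark}

Both formulas of Theorem \ref{T:two} will come from one identity, Lemma \ref{L:id}. We use it in Section \ref{S:up} to bound polarization from above and in Section \ref{S:low} to bound energy from below.

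\section{Auxiliary statements}\label{S:aux}

In Sections \ref{S:aux}--\ref{S:low}, the set $A$ is strictly self-similar. For $x\in A$ let
\[
F_w(x):=\int_{A\setminus A_w}|S_wx-y|^{-d}\,d\mu(y),
\]
so that $a_w=\int F_w\,d\mu$. Since $p_u=r_u^d$, a change of variables gives
\begin{equation}\label{cocycle}
F_{uw}=F_u\circ S_w+F_w .
\end{equation}
The pieces $A_i$ are a positive distance apart, so each $F_i$ is Lipschitz on $A$. Iterating \eqref{cocycle} and summing a geometric series, we see that all the $F_w$ have a common Lipschitz constant. Define
\[
D_w(i):=a_{wi}-a_w-hb_i,\qquad V_w:=\av{D_w^2},\qquad v_n:=\sum_{|w|=n}p_wV_w .
\]

\begin{lemma}\label{L:var}
For all words $u,w$,
\begin{equation}\label{D}
\av{D_w}=0,\qquad \|D_w\|\le C,\qquad \|D_{uw}-D_w\|\le C\theta^{|w|}.
\end{equation}
The limit in \eqref{vk} exists and equals $\lim_n v_n$. Moreover, there is a bounded family of numbers $\eta_w$ such that
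\begin{equation}\label{eta}
\sum_ip_i\eta_{wi}-\eta_w=V_w-v .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{cocycle}, $\sum_ip_ia_{wi}=a_w+g$. Since $g=h\av b$, this gives $\av{D_w}=0$. Again by \eqref{cocycle},
\[
D_{uw}(i)-D_w(i)=\int(F_u\circ S_{wi}-F_u\circ S_w)\,d\mu=O(\theta^{|w|}).
\]
Taking $w$ empty shows that $D_u$ is bounded. This proves \eqref{D}.

It follows that $|\sum_{|u|=n}p_uV_{wu}-v_n|\le C\theta^n$ for every $w$. Averaging over $|w|=k$ gives $|v_{n+k}-v_n|\le C\theta^n$, so $v_n$ converges at a geometric rate. The numbers $a_w-h\ln(1/p_w)$ form a martingale with increments $D_w(i)$. Hence the sum in \eqref{vk} equals $v_0+\dots+v_{n-1}$, and $v=\lim v_n$. Finally, the series
\[
\eta_w:=\sum_{n\ge0}\Big(v-\sum_{|u|=n}p_uV_{wu}\Big)
\]
is bounded uniformly in $w$ and satisfies \eqref{eta}.
\end{proof}

\begin{proposition}\label{P:pos}
For every strictly self-similar set, $v>0$.
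\end{proposition}

This is proved in the Appendix and is not used before Section \ref{S:proofs}.

Fix a number $H\ge b_{\max}+3$, which will be chosen large later, and let $N>e^H$. \emph{The constants $C$, and those implied by $O(\cdot)$, do not depend on $N$ or $H$.} Constants that may depend on $H$ are written $C_H$. Put
\[
\ell_w:=\ln(Np_w),\qquad \T:=\{w:\ell_w>H\},\qquad \LL:=\{wi: w\in\T,\ wi\notin\T\}.
\]
Thus $\T\cup\LL$ is a finite tree with set of leaves $\LL$, and $3\le\ell_u\le H$ for $u\in\LL$. All words in the rest of Sections \ref{S:aux}--\ref{S:low} belong to this tree unless stated otherwise. Since $\ell_{wi}=\ell_w-b_i$, for $w\preceq u$ we have
\begin{equation}\label{ell}
\ell_u\le\ell_w\le C(1+|u|-|w|)\,\ell_u,\qquad\text{and also}\qquad \sum_{w\preceq u}\ell_w^{-3/2}\le C .
\end{equation}
Define
\[
\varphi_w:=h\ell_w-\kappa\ln\ell_w+\frac{\eta_w}{h\ell_w}.
\]
At the empty word, $\varphi_\emptyset=h\ln N-\kappa\ln\ln N+O(1)$. Taylor's formula, \eqref{eta} and the relation $\kappa\av b=v/h$ give, for $w\in\T$,
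\begin{align}
g+\sum_ip_i\varphi_{wi}-\varphi_w&=\frac{V_w}{h\ell_w}+O(\ell_w^{-2}),\label{drift}\\
a_{wi}+\varphi_{wi}&=(a_w+h\ell_w-\kappa\ln\ell_w)+D_w(i)+O(\ell_w^{-1}),\label{incr}\\
\varphi_{wi}&=h\ell_w+O(\ln\ell_w).\label{stiff}
\end{align}

For a probability measure $\alpha$ on $A$, let $\alpha_w:=\alpha(A_w)/p_w$. For $w\in\T$ put
\[
\Delta\alpha_w(i):=\alpha_{wi}-\alpha_w,\qquad
\tD\alpha_w:=\Delta\alpha_w+\frac{\alpha_wD_w}{h\ell_w}.
\]
Both functions have mean zero. The second measures how far $\alpha$ is from dividing its mass among the sets $A_{wi}$ in what will turn out to be the optimal way. To record errors we use
\[
e_w(\alpha):=\begin{cases}\|\tD\alpha_w\|+\alpha_w/\ell_w,&w\in\T,\\ \alpha_w,&w\in\LL,\end{cases}
\qquad
e^*_w(\alpha):=\sum_{u\succeq w}\theta^{|u|-|w|}\frac{p_u}{p_w}\,e_u(\alpha).
\]
Note that $e_w\le e_w^*$, and that $\|\Delta\alpha_w\|\le Ce_w(\alpha)$ for $w\in\T$. Finally, for two measures $\alpha,\gamma$ on $A$, let
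\[
J(\alpha,\gamma):=\sum_{\substack{u,u'\in\LL\\ u\ne u'}}\int_{A_u}\!\int_{A_{u'}}\frac{d\gamma(y)\,d\alpha(x)}{|x-y|^d}.
\]

\begin{lemma}\label{L:id}
For all probability measures $\alpha,\gamma$ on $A$,
\begin{equation}\label{id}
J(\alpha,\gamma)+\sum_{u\in\LL}p_u\alpha_u\gamma_u\varphi_u
=\varphi_\emptyset+h\sum_{w\in\T}p_w\ell_w\av{\tD\alpha_w\,\tD\gamma_w}+O\big(R(\alpha,\gamma)\big),
\end{equation}
where
\[
R(\alpha,\gamma):=\sum_{w\in\T\cup\LL}p_w\,e^*_w(\alpha)\,e^*_w(\gamma)\ln\ell_w .
\]
\end{lemma}

\begin{proof}
Write $J=\sum_{w\in\T}J_w$, where $J_w$ is the integral over $\bigcup_{i\ne j}A_{wi}\times A_{wj}$. Put
\[
\alpha^u:=\sum_i\Delta\alpha_u(i)\,\mu|_{A_{ui}}\quad(u\in\T),\qquad
\alpha^u:=(\alpha-\alpha_u\mu)|_{A_u}\quad(u\in\LL).
\]
The signed measure $\alpha^u$ is supported on $A_u$, has total mass zero, and has total variation at most $Cp_ue_u(\alpha)$. On $A_w$ we have $\alpha=\alpha_w\mu+\sum_{u\succeq w}\alpha^u$. We decompose $\gamma$ in the same way.

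Let $i\ne j$. The distance from $A_{wi}$ to $A_{wj}$ is at least $r_w/C$. So on $A_{wi}\times A_{wj}$ the kernel $|x-y|^{-d}$ is at most $C/p_w$, its difference quotients in either variable are at most $C/(p_wr_w)$, and its mixed second difference quotients are at most $C/(p_wr_w^2)$. If $u\succ w$, then $A_u$ lies in a single set $A_{wi}$, and we can use the vanishing of the total mass of $\alpha^u$. Therefore, for all $u,u'\succeq w$,
\begin{align}
|J_w(\alpha^u,\mu)|&\le C\theta^{|u|-|w|}\,p_ue_u(\alpha),\label{one}\\
|J_w(\alpha^u,\gamma^{u'})|&\le C\theta^{|u|-|w|}\,\theta^{|u'|-|w|}\,\frac{p_up_{u'}}{p_w}\,e_u(\alpha)e_{u'}(\gamma).\label{two}
\end{align}
We now expand $J_w(\alpha,\gamma)$ by bilinearity. By scaling, $J_w(\mu,\mu)=p_wg$. By \eqref{two}, the terms $J_w(\alpha^u,\gamma^{u'})$ add up to $O(R)$.

Next consider the terms $\gamma_wJ_w(\alpha^u,\mu)$ with $w\preceq u$. We replace $\gamma_w$ by $\gamma_u$. Since $|\gamma_w-\gamma_u|\le C\sum_{w\preceq w'\prec u}e_{w'}(\gamma)$, estimate \eqref{one} bounds the total error by
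\[
C\sum_up_ue_u(\alpha)\sum_{w'\prec u}\theta^{|u|-|w'|}e_{w'}(\gamma)
\le C\sum_{w'}p_{w'}e_{w'}(\gamma)\,e^*_{w'}(\alpha)\le CR .
\]
If $u\in\LL$, then $\gamma_u\sum_{w\prec u}J_w(\alpha^u,\mu)=O(p_u\alpha_u\gamma_u)$ by \eqref{one}, and these terms add up to $O(R)$. If $u\in\T$, then the definition of $a_{ui}$ gives
\[
\sum_{w\preceq u}J_w(\alpha^u,\mu)=p_u\sum_ip_i\,\Delta\alpha_u(i)\,a_{ui}.
\]
The terms $\alpha_wJ_w(\mu,\gamma^u)$ are treated in the same way. Writing $a_{w\bullet}$ for the function $i\mapsto a_{wi}$, we obtain
\[
J(\alpha,\gamma)=\sum_{w\in\T}p_w\Big[g\,\alpha_w\gamma_w+\gamma_w\av{a_{w\bullet}\Delta\alpha_w}+\alpha_w\av{a_{w\bullet}\Delta\gamma_w}\Big]+O(R).
\]

On the other hand, $\alpha_\emptyset=\gamma_\emptyset=1$, so telescoping over the tree gives
\begin{multline*}
\sum_{u\in\LL}p_u\alpha_u\gamma_u\varphi_u-\varphi_\emptyset
=\sum_{w\in\T}p_w\Big[\alpha_w\gamma_w\big(\av{\varphi_{w\bullet}}-\varphi_w\big)
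+\gamma_w\av{\varphi_{w\bullet}\Delta\alpha_w}\\
+\alpha_w\av{\varphi_{w\bullet}\Delta\gamma_w}
+\av{\varphi_{w\bullet}\Delta\alpha_w\Delta\gamma_w}\Big].
\end{multline*}
Add the last two formulas. Use \eqref{drift}--\eqref{stiff} and the fact that $\Delta\alpha_w$ and $\Delta\gamma_w$ have mean zero. Up to an error $O(e_w(\alpha)e_w(\gamma)\ln\ell_w)$, the coefficient of $p_w$ becomes
\[
\frac{\alpha_w\gamma_wV_w}{h\ell_w}+\gamma_w\av{D_w\Delta\alpha_w}+\alpha_w\av{D_w\Delta\gamma_w}+h\ell_w\av{\Delta\alpha_w\Delta\gamma_w}
=h\ell_w\av{\tD\alpha_w\,\tD\gamma_w}.
\]
This proves \eqref{id}.
\end{proof}

\section{Upper estimate}\label{S:up}

\begin{thm}\label{T:up}
There is a constant $C$ such that $M^d_N(A)\le N(h\ln N-\kappa\ln\ln N+C)$ for all large $N$.
\end{thm}

Let $\omega_N\subset A$ be arbitrary and let $\gamma$ be its normalized counting measure. We shall average the potential of $\omega_N$ against a probability measure $\alpha$ that depends on $\omega_N$. For $w\in\T$ let $s_w:=\tD\gamma_w/\|\tD\gamma_w\|$, with $s_w:=0$ if $\tD\gamma_w=0$. Define
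\begin{equation}\label{alpha}
\alpha_\emptyset:=1,\qquad
\alpha_{wi}:=\alpha_w\Big(1-\frac{D_w(i)}{h\ell_w}-\frac{s_w(i)}{\sqrt{\ell_w}}\Big).
\end{equation}
The term with $s_w$ steers $\alpha$ away from the places where $\omega_N$ has an excess of points. The factor in parentheses has mean one. We take $H$ so large that it always lies in $[\sqrt\theta,2]$.

Choose points $y_u\in A_u$ for $u\in\LL$, to be specified below, and put $\alpha:=\sum_{u\in\LL}p_u\alpha_u\delta_{y_u}$. Then $\alpha$ is a probability measure and $\alpha(A_w)=p_w\alpha_w$, so the notation is consistent. By construction $\tD\alpha_w=-\alpha_ws_w/\sqrt{\ell_w}$. Also $\av{s_w\tD\gamma_w}\ge p_{\min}\|\tD\gamma_w\|$. Hence
\begin{equation}\label{gain}
\sum_{w\in\T}p_w\ell_w\av{\tD\alpha_w\,\tD\gamma_w}\le-p_{\min}G,\qquad
G:=\sum_{w\in\T}p_w\alpha_w\sqrt{\ell_w}\,\|\tD\gamma_w\| .
\end{equation}
The next two lemmas show that this gain pays for the clustering of $\omega_N$ and for the error term. A set of words is an \emph{antichain} if none of them is an initial segment of another. Put $\Psi(t):=(1+t)\ln(1+t)$.

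\begin{lemma}\label{L:mom}
If $H$ is large enough, then for every antichain $\mathcal C\subset\T\cup\LL$,
\begin{equation}\label{anti}
\sum_{w\in\mathcal C}p_w\alpha_w\gamma_w\le C .
\end{equation}
Moreover,
\begin{equation}\label{ent}
\sum_{u\in\LL}p_u\alpha_u\Psi(\gamma_u)\le C\big(1+G/\sqrt H\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $w\in\T$. From \eqref{alpha} and $\Delta\gamma_w=\tD\gamma_w-\gamma_wD_w/(h\ell_w)$ we get, for large $H$,
\begin{equation}\label{cov}
\av{\Delta\alpha_w\Delta\gamma_w}
\le\alpha_w\|\tD\gamma_w\|\Big(\frac C{\ell_w}-\frac{p_{\min}}{\sqrt{\ell_w}}\Big)+\frac{C\alpha_w\gamma_w}{\ell_w^{3/2}}
\le\frac{C\alpha_w\gamma_w}{\ell_w^{3/2}}.
\end{equation}
Thus $\sum_ip_i\alpha_{wi}\gamma_{wi}\le(1+C\ell_w^{-3/2})\alpha_w\gamma_w$. Let $\Pi_w:=\prod_{w'\prec w}(1+C\ell_{w'}^{-3/2})$, which is bounded by \eqref{ell}. The sum of $p_w\alpha_w\gamma_w/\Pi_w$ over the children of a word is at most its value at that word. So its sum over an antichain is at most $1$. This gives \eqref{anti}.

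The inequality $\ln(1+z)\le z$ implies
\[
\Psi(t+\tau)\le\Psi(t)+\Psi'(t)\tau+\frac{\tau^2}{1+t},\qquad t\ge0,\ \ t+\tau\ge0 .
\]
We also have $\Psi'>0$, $t\le\Psi(t)$ and $t\Psi'(t)\le2\Psi(t)$. Since $\gamma_{wi}\le\gamma_w/p_{\min}$, we have $\|\tD\gamma_w\|\le C\gamma_w$, and therefore
\[
\av{(\Delta\gamma_w)^2}\le C\gamma_w\|\tD\gamma_w\|+C\gamma_w^2\ell_w^{-2}.
\]
Combining these facts with \eqref{cov} and $\alpha_{wi}\le2\alpha_w$, we obtain
\[
\sum_ip_i\alpha_{wi}\Psi(\gamma_{wi})\le(1+C\ell_w^{-3/2})\,\alpha_w\Psi(\gamma_w)+C\alpha_w\|\tD\gamma_w\| .
\]
Divide by the corresponding bounded products and sum over $\T$ with weights $p_w$. The left-hand side of \eqref{ent} is then at most $C\Psi(1)+C\sum_{\T}p_w\alpha_w\|\tD\gamma_w\|$. Since $\ell_w>H$ on $\T$, this proves \eqref{ent}.
\end{proof}

\begin{lemma}\label{L:err}
If $H$ is large enough, then $R(\alpha,\gamma)\le C\,G\,H^{-1/2}\ln H+C_H$.
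\end{lemma}

\begin{proof}
Put $t_w:=\ell_w^{-1/2}+\theta^{(\ell_w-H)/b_{\max}}$. This is a decreasing function of $\ell_w$, and $t_w\le C$ on the tree.

For $u\in\T$ we have $e_u(\alpha)\le2\alpha_u\ell_u^{-1/2}$. A leaf $u\succeq w$ satisfies $|u|-|w|\ge(\ell_w-H)/b_{\max}$. The sum of $p_u\alpha_u$ over any antichain of words $u\succeq w$ is at most $p_w\alpha_w$. These facts and \eqref{ell} give
\[
e^*_w(\alpha)\le C\alpha_wt_w .
\]
For $w\preceq u$ we have $\alpha_w\le\theta^{-(|u|-|w|)/2}\alpha_u$ and $t_w\le t_u$. Changing the order of summation and using \eqref{ell} again,
\[
R(\alpha,\gamma)\le C\sum_up_ue_u(\gamma)\sum_{w\preceq u}\theta^{|u|-|w|}\alpha_wt_w\ln\ell_w
\le C\sum_up_u\alpha_ut_ue_u(\gamma)\ln\ell_u .
\]
Inserting the definition of $e_u(\gamma)$, we get
\[
R(\alpha,\gamma)\le C\,\frac{\ln H}{\sqrt H}\,G
+C\sum_{u\in\T}p_u\alpha_u\gamma_u\frac{t_u\ln\ell_u}{\ell_u}
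+C\ln H\sum_{u\in\LL}p_u\alpha_u\gamma_u .
\]
The last sum is bounded by \eqref{anti}. For each integer $j\ge0$, the words with $\ell_u-H\in(jb_{\min},(j+1)b_{\min}]$ form an antichain. The suprema of $t_u\ell_u^{-1}\ln\ell_u$ over these antichains are summable in $j$. So the middle sum is also bounded by \eqref{anti}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:up}]
We first recall the crude bound from \cite{ES}: for any $n$ points $x_j\in A$ there is $y\in A$ with
\[
\sum_j|y-x_j|^{-d}\le Cn\ln(2+n).
\]
Indeed, the balls $B(x_j,cn^{-1/d})$ with small $c$ have total $\mu$-measure at most $1/2$. By regularity, the mean of the sum over their complement is at most $Cn\ln(2+n)$.

The leaf set $A_u$ contains $Np_u\gamma_u=e^{\ell_u}\gamma_u$ points of $\omega_N$. By scaling, we can choose $y_u\in A_u$ so that
\[
\frac1N\sum_{x\in\omega_N\cap A_u}|y_u-x|^{-d}\le C\gamma_u\ln(2+e^H\gamma_u)\le C\Psi(\gamma_u)+CH\gamma_u .
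\]
Average the potential of $\omega_N$ against $\alpha$ and apply Lemma \ref{L:mom}:
\[
\frac{M^d(\omega_N;A)}N\le J(\alpha,\gamma)+\frac{CG}{\sqrt H}+C_H .
\]
For large $H$ all the numbers $\varphi_u$ are positive. So \eqref{id}, \eqref{gain} and Lemma \ref{L:err} give
\[
\frac{M^d(\omega_N;A)}N\le\varphi_\emptyset-\Big(hp_{\min}-C\,\frac{\ln H}{\sqrt H}\Big)G+C_H .
\]
Fix $H$, depending only on $A$, so large that the coefficient in parentheses is positive. The theorem follows.
\end{proof}

\section{Lower estimate}\label{S:low}

\begin{thm}\label{T:low}
There is a constant $C$ such that $\E_d(A,N)\ge N^2(h\ln N-\kappa\ln\ln N-C)$ for all large $N$.
\end{thm}

\begin{proof}
Let $\gamma$ be the normalized counting measure of a set $\omega_N\subset A$ of $N$ distinct points. Put $Q:=\sum_{u\in\LL}p_u\gamma_u^2$. The Cauchy--Schwarz inequality gives
\[
e^*_w(\gamma)^2\le C\sum_{u\succeq w}\theta^{|u|-|w|}\frac{p_u}{p_w}e_u(\gamma)^2,
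\qquad
p_w\gamma_w^2\le\sum_{u\in\LL,\ u\succeq w}p_u\gamma_u^2 .
\]
Together with \eqref{ell}, these imply
\[
R(\gamma,\gamma)\le C\sum_up_ue_u(\gamma)^2\ln\ell_u
\le C\sum_{w\in\T}p_w\|\tD\gamma_w\|^2\ln\ell_w+C_HQ .
\]
For $\alpha=\gamma$, the sum on the right of \eqref{id}, with its factor $h$, is at least $hp_{\min}\sum_\T p_w\ell_w\|\tD\gamma_w\|^2$. Fix $H$ so large that it absorbs the part of the error involving $\|\tD\gamma_w\|^2$. Since $|\varphi_u|\le C_H$ on $\LL$, there is a constant $K$, depending only on $A$, such that
\begin{equation}\label{Jlow}
J(\gamma,\gamma)\ge\varphi_\emptyset-KQ .
\end{equation}

The term $KQ$ is paid for by the energy inside the leaves. We claim that there is $K'$ such that every $n$-point set $\omega\subset A$, $n\ge0$, satisfies
\begin{equation}\label{inner}
E_d(\omega)\ge Kn^2-K'n .
\end{equation}
For distinct $x,y\in A$, the sum of $1/p_w$ over all finite words $w$ with $x,y\in A_w$ is at most $C|x-y|^{-d}$. Hence, with $n_w:=\#(\omega\cap A_w)$ and any $k\ge1$,
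\[
CE_d(\omega)\ge\sum_{j=0}^{k-1}\sum_{|w|=j}\frac{n_w^2-n_w}{p_w}\ge kn^2-kp_{\min}^{-k}\,n .
\]
Taking $k\ge CK$ proves \eqref{inner}.

Apply \eqref{inner} to $S_u^{-1}(\omega_N\cap A_u)$, which has $Np_u\gamma_u$ points. Since $Np_u\ge1$ for $u\in\LL$,
\[
\frac1{N^2}\sum_{u\in\LL}E_d(\omega_N\cap A_u)\ge KQ-\frac{K'}N\sum_{u\in\LL}\gamma_u\ge KQ-K' .
\]
Adding \eqref{Jlow}, we get $E_d(\omega_N)/N^2\ge\varphi_\emptyset-K'$.
\end{proof}

\section{Proofs of Theorems \ref{T:two} and \ref{T:one}}\label{S:proofs}

\begin{proof}[Proof of Theorem \ref{T:two}]
By Theorem \ref{T:low}, inequality \eqref{ME} and Theorem \ref{T:up},
\[
h\ln N-\kappa\ln\ln N-C\le\frac{\E_d(A,N)}{N^2}\le\frac{M^d_N(A)}N\le h\ln N-\kappa\ln\ln N+C .
\]
Proposition \ref{P:pos} gives $\kappa>0$.
\end{proof}

In the rest of this section $\mu$, $\Sigma$ and $\lambda$ are as in Theorem \ref{T:one}. Regularity bounds $\Theta$ above and below, so $\lambda$ is $d$-regular. For $0<r<1$ put
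\[
U^\nu_r(x):=\int\frac{d\nu(y)}{(|x-y|^2+r^2)^{d/2}},\qquad
I_r(\nu):=\int U_r^\nu\,d\nu,\qquad
\Lambda(r):=d\ln\frac1r .
\]
This kernel is positive definite, being a mixture of Gaussians. If $0\le\nu\le\lambda$, then summation over dyadic annuli gives, uniformly in $x\in\R^m$,
\begin{gather}
|\nabla U_r^\nu(x)|\le C/r,\label{grad}\\
U_r^\nu(x)=\int\frac{d\nu(y)}{\max(|x-y|,r)^d}+O(1)=d\int_r^1\frac{\nu(B(x,t))}{t^{d+1}}\,dt+O(1).\label{pot}
\end{gather}
By the differentiation theorem for Radon measures, $\lambda(B(x,t))/\mu(B(x,t))\to1/\Theta(x)$ almost everywhere. So $\lambda$ has average density $1$ almost everywhere, and by \eqref{pot}, as $r\to0$,
\begin{equation}\label{ae}
U_r^\lambda/\Lambda(r)\to1\quad\text{boundedly and $\lambda$-almost everywhere.}
\end{equation}

The convergence in \eqref{ae} need not be uniform. The next lemma deals with this by putting extra mass on the exceptional set.

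\begin{lemma}\label{L:1low}
For every nonempty compact $F\subset\Sigma$,
\[
\liminf_{N\to\infty}\frac{\E_d(F,N)}{N^2\ln N}\ge\frac1{\lambda(F)} .
\]
\end{lemma}

\begin{proof}
Fix $\epsilon\in(0,1/2)$. Put $r:=N^{-1/d}$, $\rho:=r^{1-\epsilon}$ and
\[
W:=\{x\in\Sigma:\dist(x,F)<\epsilon\},\qquad
Y:=\{x\in\Sigma:U^\lambda_\rho(x)<(1-\epsilon/2)\Lambda(\rho)\}.
\]
Let $\nu:=\lambda|_W+K\lambda|_Y$, where $K$ is a constant depending on $\epsilon$ but not on $N$. By \eqref{ae}, $\lambda(Y)\to0$ and $I_r(\nu)\le(\lambda(W)+o(1))\ln N$.

Let $x\in F$. If $U_\rho^\lambda(x)\ge(1-\epsilon)\Lambda(\rho)$, then
\[
U^\nu_r(x)\ge U_\rho^\lambda(x)-\epsilon^{-d}\lambda(\Sigma)\ge\big((1-\epsilon)^2-o(1)\big)\ln N .
\]
Otherwise \eqref{grad} shows that $\Sigma\cap B(x,\rho)\subset Y$ for large $N$. Then \eqref{pot} and lower regularity give $U_r^\nu(x)\ge K(\epsilon\ln N/C-C)$. This exceeds $\ln N$ for large $N$ if we take $K=2C/\epsilon$.

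Let $\gamma$ be the normalized counting measure of $\omega_N\subset F$. By positive definiteness,
\[
\frac{E_d(\omega_N)}{N^2}+1\ge I_r(\gamma)\ge\frac{\big(\int U_r^\nu\,d\gamma\big)^2}{I_r(\nu)}
\ge\Big(\frac{(1-\epsilon)^4}{\lambda(W)}-o(1)\Big)\ln N .
\]
Now let $\epsilon\to0$.
\end{proof}

The next proof follows the averaging argument of \cite{ES,BB}, with \eqref{ae} in place of a pointwise density bound.

\begin{lemma}\label{L:1up}
Let $A\subset\Sigma$ be compact with $\lambda(A)>0$. Suppose that along a subsequence the normalized counting measures of $\omega_N\subset A$ converge weak$^*$ to $\pi$, and $M^d(\omega_N;A)/(N\ln N)\to\tau\in[0,\infty]$. Then $\pi\ge\tau\lambda|_A$.
\end{lemma}

\begin{proof}
Let $F\subset A$ be a compact set with $\lambda(F)>0$ on which \eqref{ae} holds uniformly. Put $\nu:=\lambda|_F$ and $r:=(N\ln N)^{-1/d}$. For $x\in\R^m$, let $z$ be a nearest point of $F$ and let $\rho:=\max(r,|x-z|)$. If $\rho\ge1$, then $U_r^\nu(x)\le C$. If $\rho<1$, then \eqref{pot} and \eqref{grad} give
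\[
U_r^\nu(x)\le U^\nu_\rho(x)+C\le U^\nu_\rho(z)+C\le U_r^\lambda(z)+C .
\]
Thus $U^\nu_r\le(1+o(1))\ln N$ uniformly on $\R^m$.

The balls $B(x_j,r)$, $x_j\in\omega_N$, have total $\nu$-measure $O(1/\ln N)$. Integrating the potential of $\omega_N$ against $\nu$ over their complement, we get
\[
(\lambda(F)-o(1))\,M^d(\omega_N;A)\le\sum_j\big(U_r^\nu(x_j)+C\big).
\]
For fixed $\epsilon>0$, the points with $\dist(x_j,F)>\epsilon$ contribute $O(N)$ to this sum. Hence $\tau\lambda(F)\le\pi(\{x:\dist(x,F)\le\epsilon\})$, and letting $\epsilon\to0$ gives $\tau\lambda(F)\le\pi(F)$. By Egorov's theorem and inner regularity, every Borel subset of $A$ can be approximated from inside, in $\lambda$-measure, by such sets $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:one}]
By Lemma \ref{L:1low} and \eqref{ME}, both lower limits are at least $1/\lambda(A)$. This finishes the proof if $\lambda(A)=0$, so assume $\lambda(A)>0$. Lemma \ref{L:1up}, applied to optimal configurations, gives $\limsup M_N^d(A)/(N\ln N)\le1/\lambda(A)$. With \eqref{ME}, this proves both limit relations.

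Let $\pi$ be a weak$^*$ cluster point of the normalized counting measures of an asymptotically optimal sequence. For polarization, Lemma \ref{L:1up} gives $\pi\ge\lambda|_A/\lambda(A)$. Both sides have mass one, so they are equal.

For energy, let $F\subset A$ be closed, with boundary relative to $A$ of zero $(\pi+\lambda)$-measure. Discard the interactions between $F$ and $A\setminus F$, and apply Lemma \ref{L:1low} to $F$ and to $\overline{A\setminus F}$. With the convention $0/0=0$, we get
\[
\frac1{\lambda(A)}\ge\frac{\pi(F)^2}{\lambda(F)}+\frac{(1-\pi(F))^2}{\lambda(A)-\lambda(F)} .
\]
By the equality case of the Cauchy--Schwarz inequality, $\pi(F)=\lambda(F)/\lambda(A)$. Such sets $F$ determine $\pi$.
\end{proof}

\section{Appendix}

Here we prove Proposition \ref{P:pos}. The maps $S_i$ preserve the affine hull of $A$, so we may assume that this hull is $\R^m$. Then the width of $A_w$ in every direction is at least $r_w/C$.

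\begin{lemma}\label{L:an}
A real analytic function that is defined near $A$ and vanishes on $A$ vanishes in a neighborhood of $A$.
\end{lemma}

\begin{proof}
Otherwise its order of vanishing is finite at some point of $A$. Let $k\ge1$ be the least such order, attained at $x$. Some partial derivative $\psi$ of order $k-1$ vanishes on $A$ and has $\nabla\psi(x)\ne0$. If $x\in A_w$, then Taylor's formula gives $\nabla\psi(x)\cdot(y-x)=O(r_w^2)$ for $y\in A_w$. For long words $w$ this contradicts the lower bound on the width of $A_w$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:pos}]
Suppose that $v=0$. For a fixed word $w$ we have $p_w\sum_{|u|=n}p_uV_{uw}\le v_{n+|w|}\to0$. So $\inf_u\|D_{uw}\|=0$, and \eqref{D} gives
\begin{equation}\label{Dsmall}
\|D_w\|\le C\theta^{|w|}\quad\text{for all words }w .
\end{equation}

\emph{Step 1: potentials of blow-ups.} Let $\xi$ be a sequence of letters that is infinite to the left, and let $\xi_n$ be the word formed by its last $n$ letters. The sets $B_n:=S_{\xi_n}^{-1}(A)$ increase, starting from $B_0=A$. The measures $p_{\xi_n}^{-1}(S_{\xi_n}^{-1})_*\mu$ are the restrictions to $B_n$ of a single measure $\mu_\xi$. The layer $B_n\setminus B_{n-1}$ is a finite union of similar copies of $A$. It has mass at most $1/p_{\xi_n}$ and lies at distance at least $1/(Cr_{\xi_n})$ from $B_{n-1}$. Hence $\Omega_\xi:=\bigcup_nB_n\setminus A$ is closed and disjoint from $A$.

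Fix $x_0\in A$ and put
\[
\Phi_\xi(x):=\int_{\Omega_\xi}\big(|x-y|^{-d}-|x_0-y|^{-d}\big)\,d\mu_\xi(y),\qquad x\notin\Omega_\xi .
\]
For large $n$, the $n$th layer contributes $O(r_{\xi_n})$, uniformly for $x$ in any given bounded subset of $\mathbb C^m$. So $\Phi_\xi$ is real analytic off $\Omega_\xi$. By lower regularity and Fatou's lemma, $\Phi_\xi(x)\to+\infty$ as $x$ tends to any point of $\Omega_\xi$.

On $A$, the function $\Phi_\xi$ is the uniform limit of $F_{\xi_n}-F_{\xi_n}(x_0)$. By \eqref{cocycle} and \eqref{Dsmall}, for every word $w$,
\[
\int\Phi_\xi\circ S_w\,d\mu-\int\Phi_\xi\,d\mu
=\lim_{n\to\infty}(a_{\xi_nw}-a_{\xi_n})-a_w=h\ln\frac1{p_w}-a_w .
\]
The right-hand side does not depend on $\xi$. So for any two sequences $\xi$ and $\zeta$, the continuous function $\Phi_\xi-\Phi_\zeta$ has the same mean over every $A_w$. It is therefore constant on $A$, and it vanishes at $x_0$. By Lemma \ref{L:an},
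\begin{equation}\label{same}
\Phi_\xi=\Phi_\zeta\quad\text{in a neighborhood of }A .
\end{equation}

\emph{Step 2: one blow-up lies in a half-space.} Let $O_w$ be the orthogonal part of $S_w$. For a unit vector $\mathbf e$ put $\sigma(\mathbf e):=\max_{y\in A}y\cdot\mathbf e$. Choose a unit vector $\mathbf e_0$ and a point $x\in A$ with $x\cdot\mathbf e_0=\sigma(\mathbf e_0)$. Let $w_n$ be the word of length $n$ with $x\in A_{w_n}$, and put $\mathbf e_n:=O_{w_n}^{-1}\mathbf e_0$. Then
\[
S_{w_n}^{-1}(A)\subset\{y:y\cdot\mathbf e_n\le\sigma(\mathbf e_n)\}.
\]
Pass to a subsequence along which $\mathbf e_n\to\mathbf e$ and, for each $k$, the last $k$ letters of $w_n$ are eventually constant. These letters define a sequence $\xi$ such that $\Omega_\xi$ does not meet the open half-space $P:=\{y:y\cdot\mathbf e>\sigma(\mathbf e)\}$.

\emph{Step 3: all blow-ups lie in that half-space.} Choose $x^*\in A$ with $x^*\cdot\mathbf e=\sigma(\mathbf e)$. Suppose that $y\in\Omega_\zeta\cap P$ for some $\zeta$. The segment from $x^*$ to $y$ does not meet $\Omega_\xi$. Let $y'\neq x^*$ be its first point in $\Omega_\zeta$. By \eqref{same} and analytic continuation, $\Phi_\zeta=\Phi_\xi$ on $[x^*,y')$. But along this segment $\Phi_\zeta\to+\infty$ at $y'$, while $\Phi_\xi$ stays bounded. This contradiction shows that no $\Omega_\zeta$ meets $P$.

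Every word $w$ is the ending of some $\zeta$, so no set $S_w^{-1}(A)$ meets $P$. Equivalently,
\[
(z-S_wx^*)\cdot O_w\mathbf e\le0\qquad\text{for all }z\in A\text{ and all words }w .
\]
Let $u$ be a nonempty word and let $x_u$ be the fixed point of $S_u$. Take for $w$ the $k$-fold repetition of $u$, and let $k\to\infty$ along a sequence for which $O_u^k$ tends to the identity. We obtain $z\cdot\mathbf e\le x_u\cdot\mathbf e$ for all $z\in A$. The points $x_u$ are dense in $A$, so $z\cdot\mathbf e$ is constant on $A$. This is impossible, because the affine hull of $A$ is $\R^m$.
\end{proof}

\end{document}
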